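\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\e}{\mathsf{E}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\OS}{\mathcal{OS}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\Temp}{\mathrm{Temp}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\mmod}{/\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Hom}{Hom}
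\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Tempered cohomology for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Lurie's tempered cohomology from finite groups to all compact Lie groups, using no input other than a preoriented $\P$-divisible group. For the torsion of an elliptic curve, the extension agrees with Gepner--Meier's equivariant elliptic cohomology on every orbispace after profinite completion. This removes the restriction to finite groups from Davies's comparison theorem, and we show that the completion cannot be omitted. We then prove that for an oriented $\P$-divisible group of any height, over any $\E_\infty$-ring, the completed fixed points under any compact Lie group are dualisable and satisfy base change.
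\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

Spectral algebraic geometry provides two sources of equivariant cohomology theories. From a preoriented $\P$-divisible group $\G$ over an $\E_\infty$-ring $R$, Lurie \cite{ec3} builds \emph{tempered cohomology} $X\mapsto R_\G^X$. It exists at every chromatic height, but is defined only on the category $\OS$ of orbispaces based on finite groups. From a preoriented elliptic curve $\e$, Gepner--Meier \cite{gm} build \emph{equivariant elliptic cohomology} $X\mapsto R_\e^X$ on the larger category $\OS_\Lie$ of orbispaces based on all compact Lie groups. Davies \cite[Ths.~A \& B]{davies} proved that for $\G=\e[\P^\infty]$ the two theories agree naturally on $\OS$.

The restriction to finite groups looks unavoidable: the value of elliptic cohomology on $\B\T$ is $\Gamma(\e,\O_\e)$, and $\e$ cannot be recovered from its torsion. Later work observes the same boundary. For $\P$-divisible groups, Gepner--Linskens--Pol \cite{glp}, Balderrama--Davies--Linskens \cite{bdl}, and Tokic \cite{tokic} work with finite groups. To reach groups of positive dimension, Konovalov--Prikhodko \cite{kp} start from an oriented abelian group stack, and Linskens--Meier--Neugebauer \cite{lmn} from a generalisation of a one-dimensional group scheme. We show that the $\P$-divisible group is enough.

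\subsection*{Comparison statements}

Our construction replaces $\G$ by the classifying stack of its Tate module,
\[\G^\wedge=\lim_n \G/n\simeq B(T\G),\]
and feeds this preoriented abelian sheaf into the formalism of Gepner--Meier.

\begin{theoremalph}\label{thmA}
Let $R$ be an $\E_\infty$-ring.
\begin{enumerate}
\item For a preoriented $\P$-divisible group $\G$ over $R$, tempered cohomology extends to a limit-preserving functor $X\mapsto R_\G^X$ from $\OS_\Lie^{\mathrm{op}}$ to $\E_\infty$-$R$-algebras, naturally in the pair $(R,\G)$.
\item For a preoriented abelian variety $\e$ over $R$, for instance an elliptic curve, Davies's equivalence extends to a natural map of $\E_\infty$-$R$-algebras
\[R^X_{\e[\P^\infty]}\longrightarrow R^X_\e.\]
This map is an equivalence after profinite completion for \textbf{every} $X$ in $\OS_\Lie$.
\end{enumerate}
\end{theoremalph}

Thus $p$-complete equivariant elliptic cohomology depends only on the preoriented $\P$-divisible group, for all compact Lie groups at once. For example, let $R$ be the Lubin--Tate ring of a supersingular curve over $\overline\F_p$. The action of the Morava stabiliser group on $R$ does not preserve the universal curve $\e$, but it does extend to $R_\e^X$ for every $X$.

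One would like to remove the completion, or to refine the comparison to genuine equivariant spectra, as proposed for finite groups in \cite[Conj.~D]{davies}. Neither is possible, for this or any other functorial extension of tempered cohomology.

\begin{theoremalph}\label{thmB}
\begin{enumerate}
\item There are an oriented elliptic curve $\e$ over an $\E_\infty$-ring $R$ and an automorphism of the oriented $\P$-divisible group $\e[\P^\infty]$ whose action on $X\mapsto R_\e^X$ does not extend $R$-linearly from $\OS$ to $\OS_\Lie$.
\item Over a Lubin--Tate ring $R$ of height $2$, there are uncountably many oriented elliptic curves with the same oriented $\P$-divisible group and the same functor $X\mapsto R_\e^X$ on $\OS_\Lie$, whose genuine $\T$-spectra are pairwise inequivalent as ring spectra under $R$.
\end{enumerate}
\end{theoremalph}

\subsection*{Dualisability at all heights}

Davies applied his comparison to show that $R_\e^{\B K}$ is dualisable when $\e$ is oriented and $K$ is the product of a torus and a finite group \cite[Th.~C]{davies}. Gepner--Meier conjecture the dualisability of $\TMF^{\B K}$ for all compact Lie groups $K$ \cite[\S1.1]{gm}. Our extension lets us ask this question at heights above $2$, where no one-dimensional group scheme is available.

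\begin{theoremalph}\label{thmC}
Let $\G$ be an \textbf{oriented} $\P$-divisible group over an $\E_\infty$-ring $R$, let $K$ be a compact Lie group, and let $X$ be a finite $K$-CW complex. Then $R_\G^{X\mmod K}/p$ is a perfect $R$-module for every prime $p$. Equivalently, the profinite completion of $R_\G^{X\mmod K}$ is dualisable as a complete $R$-module. Moreover, for every $\E_\infty$-$R$-algebra $R'$ and every $Y$ in $\OS_\Lie$, the maps
\[R'\otimes_R R_\G^{X\mmod K}\to (R')_{\G}^{X\mmod K},\qquad R_\G^{X\mmod K}\otimes_R R_\G^Y\to R_\G^{(X\mmod K)\times Y}\]
are equivalences after profinite completion.
\end{theoremalph}

For finite $K$ this is due to Lurie \cite[\S4.7]{ec3}, without completion. Theorem~\ref{thmC} gives Morava $E$-theory of any height $n$ a cohomology theory on $\OS_\Lie$ which has finitely generated coefficients for every compact Lie group. Its coefficient ring for the circle is an exterior algebra on $n-1$ generators (Example~\ref{ex:LT}). At height $2$, Theorems~\ref{thmA} and~\ref{thmC} give the conjecture of Gepner--Meier after completion; we make no claim about its integral form.

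Several ideas in the proofs have a history. Theorem~\ref{thmA} rests on the fact that an abelian variety behaves like a $K(\pi,1)$ for its Tate module; compare Nori \cite{nori}, Mondal \cite{mondal}, and Mondal--Reinecke \cite{mr}. The induction in Theorem~\ref{thmC} is modelled on the nilpotence arguments of Mathew--Naumann--Noel \cite{mnn}, and the coordinates we use are in the spirit of Strickland \cite{strickland}. The main new ingredient is Theorem~\ref{smith}, an analogue for Tate modules of Brown's description of Farrell cohomology. Its proof adapts Serre's argument on virtual cohomological dimension; see \cite[\S VIII.3 \& Ch.~X]{brown} for both.

\subsection*{Outline}

The extension is constructed in \S\ref{sec:construction}. In \S\ref{sec:tate} we compute the cohomology of Tate modules, and in \S\ref{sec:comparison} we prove Theorems~\ref{thmA} and~\ref{thmB}. The next two sections prepare for Theorem~\ref{thmC}: \S\ref{sec:smith} contains a Smith theorem and \S\ref{sec:bundle} a projective bundle formula. They are combined in \S\ref{sec:dual}.

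\subsection*{Notation}

We say category for $\infty$-category. The category $\OS_\Lie$ consists of presheaves on the global orbit category, whose objects are the $\B K$ for compact Lie groups $K$. We view $\OS$ as its full subcategory generated under colimits by the $\B K$ with $K$ finite. A $K$-space $X$ has a global quotient $X\mmod K$ in $\OS_\Lie$. Subgroups are closed, $K^0$ is the identity component, $\T$ is the circle, $A$ always denotes an abelian compact Lie group, and $A^\vee$ is its Pontryagin dual. Positive integers which index a limit or colimit are ordered by divisibility.

We write $\Shv(R)$ for the topos of fpqc sheaves on connective $\tau_{\geq0}R$-algebras, bounded in size by an inaccessible cardinal. Flat objects over $R$ are identified with their connective covers. For $\YY$ in $\Shv(R)$ and an $R$-module $M$, put
\[\Gamma(\YY;M)=\lim_{\Spec B\to\YY}B\otimes_{\tau_{\geq0}R}M.\]
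By flat descent \cite[\S D.6]{sag}, this takes colimits in $\YY$ to limits. We write $M/p$ for the cofibre of $p$; its homotopy groups are killed by $p^2$. No ring is assumed to be Noetherian.

\section{Completed $\P$-divisible groups}\label{sec:construction}

We first recall the construction of \cite[\S3]{gm}. A preorientation of an abelian group object $\FF$ of $\Shv(R)$ is a map of connective $\Z$-modules from $\Z[2]$ to its global sections. It determines a colimit-preserving functor
\[\Ell_\FF\colon\OS_\Lie\to\Shv(R),\qquad \Ell_\FF(X)=\colim_{\B A\to X}\Ell_\FF(\B A).\]
Here $\Ell_\FF(\B A)$ is the sheaf of preoriented maps from $\widehat{\B A}=\mathrm{Map}(\B A,\B\T)\simeq\Z[2]\oplus A^\vee$ to $\FF$. There is an equivalence $\Ell_\FF(\B A)\simeq\Hom(A^\vee,\FF)$, natural for homomorphisms in $A$ \cite[Pr.~3.15]{gm}. We put $R_\FF^X=\Gamma(\Ell_\FF(X);R)$.

The sheaf $\Ell_\FF(X)$ depends only on the restriction of $X$ to abelian groups. In particular, a map of $K$-spaces which is an equivalence on the fixed points of all abelian subgroups induces an equivalence on $\Ell_\FF(-\mmod K)$.

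\begin{lemma}\label{formal}
The functor $\Ell_\FF$ preserves finite products. If $K\to S$ is a surjection onto a torus, then for every $X\to\B S$ we have
\[\Ell_\FF(X\times_{\B S}\B K)\simeq\Ell_\FF(X)\times_{\Ell_\FF(\B S)}\Ell_\FF(\B K).\]
\end{lemma}

\begin{proof}
Colimits are universal in both categories, so the first claim reduces to the objects $\B A$, where it is clear.

Let $Z$ be the identity component of the centre of $K$. Taking invariants in the surjection of Lie algebras shows that $Z$ surjects onto $S$. Form the colimit of all orbits $K/A$ with $Z\subseteq A$. Its fixed points under an abelian subgroup $H$ agree with those under $HZ$, so they are contractible. We may therefore replace $\B K$ by $\B A$, with $A\to S$ surjective, and $X$ by some $\B A'$. The pullback is then $\B(A\times_SA')$. Since $S^\vee\to A^\vee$ is injective, the dual of $A\times_SA'$ is the homotopy pushout of $A^\vee\leftarrow S^\vee\to A'^\vee$. Now apply $\Hom(-,\FF)$.
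\end{proof}

For an abelian group object $\FF$, let $\FF^\wedge=\lim_n\FF/n$, with the limit formed in abelian group objects. Call $\FF$ \emph{divisible} if each $n\colon\FF\to\FF$ is an effective epimorphism. In that case $\FF/n\simeq B(\FF[n])$. After sheafification, a $\P$-divisible group $\G$ is a divisible abelian group object with the same $n$-torsion. A preorientation $\Q/\Z[1]\to\G$ in Lurie's sense induces a preorientation
\[\Z[2]\to\Z[2]^\wedge\simeq(\Q/\Z[1])^\wedge\to\G^\wedge.\]

\begin{prop}\label{completion}
Let $\G$ be a preoriented $\P$-divisible group over $R$.
\begin{enumerate}
\item The Tate module $T\G=\lim\G[n]$ is affine and faithfully flat, and $\G^\wedge\simeq B(T\G)$.
\item The map $\G\to\G^\wedge$ is an equivalence on $n$-torsion for all $n$.
\item If $\FF$ is a divisible preoriented abelian group object with torsion $\G$, then there is a natural preoriented map $\FF\to\G^\wedge$ under $\G$.
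\end{enumerate}
\end{prop}

\begin{proof}
We have $\G^\wedge=\lim B(\G[n])$, so $\Omega\G^\wedge=T\G$. Given $\Spec B\to\G^\wedge$, its fibre over the base point is the limit of a tower of $\G[n]$-torsors. These are finite and faithfully flat over $B$, as are the transition maps. The limit is thus affine and faithfully flat over $B$, so the base point is an effective epimorphism. This proves (1).

The sheaf $\G^\wedge$ is the connective cover of the derived $\Hom(\Q/\Z[-1],\G)$. Hence (2) follows from $\Z/n\otimes\Q/\Z[-1]\simeq\Z/n$.

In (3), the map $\G\to\FF$ induces equivalences $\G/n\simeq\FF/n$. We take the composite $\FF\to\FF^\wedge\simeq\G^\wedge$. The preorientation of $\G$ is the restriction of that of $\FF$ along $\Q/\Z[1]\to\Z[2]$, so this composite is preoriented by the naturality of completion.
\end{proof}

\begin{mydef}\label{def:temp}
For $X$ in $\OS_\Lie$, set $\Temp_\G(X)=\Ell_{\G^\wedge}(X)$ and $R_\G^X=\Gamma(\Temp_\G(X);R)$. We drop the subscript $\G$ from $\Temp$ when it is clear.
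\end{mydef}

For a torus $S$ with cocharacter lattice $L$ we get $\Temp(\B S)=B(T\G\otimes L)$. The formation of $\G^\wedge$ commutes with base change, so the definition is natural in $(R,\G)$.

\begin{prop}\label{extends}
The restriction of $X\mapsto R_\G^X$ to $\OS$ is Lurie's tempered cohomology.
\end{prop}

\begin{proof}
By Proposition~\ref{completion}(2), $\G^\wedge$ is a geometric preoriented abelian sheaf with torsion $\G$, so this is \cite[Ths.~A \& B]{davies}. The Noetherian hypothesis made there is not needed. Indeed, for finite $A$ the module $\widehat{\B A}$ is the pushout of its torsion part along $\Q/\Z[1]\to\Z[2]$, and maps from a connective torsion module to $\G$ and to $\G^\wedge$ agree. This turns the formula for $\Ell_{\G^\wedge}(\B A)$ into that of \cite[\S3.5]{ec3}.
\end{proof}

\section{Cohomology of Tate modules}\label{sec:tate}

From now on we fix a prime $p$. The next statement belongs to classical algebraic geometry. A representation of an affine group scheme means a comodule over its coordinate ring.

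\begin{prop}\label{cohdim}
Let $\G$ be a $\P$-divisible group over a commutative ring $O$ in which $p$ is nilpotent. Let $\G'$ be the Cartier dual of its $p$-part, and suppose $\dim\G'\leq d$.
\begin{enumerate}
\item For every representation $N$ we have $H^i(T\G,N)=0$ for $i>d$.
\item The module $H^1(T\G,O)$ is projective of rank $\dim\G'$, and $H^*(T\G,O)$ is the exterior algebra on it. If the action on $N$ is trivial, then $H^*(T\G,N)\cong H^*(T\G,O)\otimes N$.
\end{enumerate}
\end{prop}

\begin{proof}
The prime-to-$p$ part of $T\G$ is a limit of finite \'etale group schemes of invertible order. Its invariants are exact, so we may assume that $\G$ is $p$-divisible. The cobar complex commutes with localisation and with filtered colimits.

Let $B_l$ be the coordinate ring of $\G'[p^l]$, with augmentation ideal $I_l$. Representations of $\G[p^l]$ are $B_l$-modules, and every representation of $T\G$ is a union of such. We may thus assume that $N$ is a $B_k$-module, and then
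\[H^*(T\G,N)=\colim_{l\geq k}\Ext^*_{B_l}(O,N).\]

For large $l$, the module $\omega_l=I_l/I_l^2$ is independent of $l$ and projective of rank $\dim\G'$; see \cite[Ch.~II]{messing} or \cite[\S2.2]{illusie}. After localising, we assume it is free of rank $d$. The group $\G'[p^l]$ is syntomic, so its co-Lie complex is perfect, of rank zero and of homological amplitude $[0,1]$. Its $H_0$ is $\omega_l$, and therefore its $H_1$, denoted $n_l$, is projective of rank $d$. The extension $\G'[p^l]\to\G'[p^{2l}]\to\G'[p^l]$ gives an exact sequence
\[n_{2l}\to n_l\to\omega_l\to\omega_{2l}\xrightarrow{\cong}\omega_l.\]
The second map is surjective, hence bijective. So $n_{2l}\to n_l$ is zero.

Choose $x=(x_1,\dots,x_d)$ in $\lim I_l$ lifting a basis of $\omega_l$. The ideal $I_l/(x)$ of $B_l/(x)$ is finitely generated and idempotent. Hence $O$ is a factor of $B_l/(x)$, cut out by an idempotent $e$, compatibly in $l$. The factor $eH_*(x;B_l)$ of the Koszul homology is the homotopy of the component along the unit section of the derived fibre of $x\colon\G'[p^l]\to\mathbf A^d$. This component is quasi-smooth over $O$ and has $\pi_0=O$, so it is locally the Koszul complex on a sequence of zeros. Its cotangent complex restricts to $n_l[1]$ on $\Spec O$. Therefore $eH_*(x;B_l)=\bigwedge^*n_l$, and the towers $\{eH_b(x;B_l)\}_l$ are pro-zero for $b>0$.

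Change of rings along $O[x]\to B_l$ gives spectral sequences
\[\Ext^a_{B_l}(eH_b(x;B_l),N)\Longrightarrow e\Ext_{O[x]}^{a+b}(O,N).\]
The abutment is independent of $l$. In the colimit over $l$ we obtain $H^a(T\G,N)\cong e\Ext^a_{O[x]}(O,N)$, which proves (1). If $N$ is trivial, then $x$ acts by $0$ and $e$ by $1$. The isomorphism is then restriction along $O[x]\to B_l$, which is multiplicative for $N=O$. This proves (2).
\end{proof}

We return to an $\E_\infty$-ring $R$. Let $L$ be a lattice and $\Pi=T\G\otimes L$, the Tate module of $\G\otimes L$. As $\Pi$ is flat, quasi-coherent sheaves on $B\Pi$ carry a t-structure whose heart consists of the representations of the classical group $\Pi^\heartsuit$. Call a sheaf $\MM$ \emph{$p$-bounded} if its homotopy sheaves are killed by $p^2$. For such $\MM$, Proposition~\ref{cohdim} shows that the descent spectral sequence
\begin{equation}\label{dss}
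H^s(\Pi^\heartsuit,\pi_t\MM)\Longrightarrow\pi_{t-s}\Gamma(B\Pi,\MM)
\end{equation}
is concentrated in $0\leq s\leq d$, for some $d$ independent of $\MM$. Consequently, on $p$-bounded sheaves, $\Gamma(B\Pi,-)$ preserves direct sums and lowers connectivity by at most $d$.

For $X$ in $\OS_\Lie$ and an $R$-module $M$, we write
\[h(X;M)=\Gamma(\Temp(X);M/p).\]

\begin{prop}\label{homology}
There is a colimit-preserving functor $\HH$ from $\OS_\Lie$ to $R$-modules with $h(X;M)\simeq\map_R(\HH(X),M)$. It commutes with base change in $R$, and $\HH(\B A)$ is perfect for abelian $A$.
\end{prop}

\begin{proof}
The sheaf $\Temp(\B A)$ is the product of some $B\Pi$ with a finite flat affine scheme. By \eqref{dss} and Proposition~\ref{cohdim}(2), the functor $h(\B A;-)$ preserves both sums and products. The first property gives $h(\B A;M)\simeq h(\B A;R)\otimes_RM$. The second then shows that $h(\B A;R)$ is dualisable. Define $\HH(X)$ to be the colimit of the duals of these modules over all $\B A\to X$. If $M$ is a module over an $R$-algebra $R'$, then $h(X;M)$ is the same whether it is formed over $R$ or over $R'$. This gives base change.
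\end{proof}

Thus $\HH(X)$ is perfect if and only if $h(X;-)$ preserves sums. In that case $h(X;M)\simeq h(X;R)\otimes_RM$, and for every $Y$ we have
\begin{equation}\label{kunneth}
h(X\times Y;M)\simeq h\bigl(Y;\Gamma(\Temp(X);M)\bigr).
\end{equation}
To see this, use Lemma~\ref{formal} and write $\Temp(Y)$ as a colimit of affines.

\begin{lemma}\label{push}
Let $K\to S$ be a surjection onto a torus with kernel $K'$, and suppose that $\HH(\B K')$ is perfect. Then the direct image $\MM$ of $M/p$ along $\Temp(\B K)\to\Temp(\B S)=B\Pi$ is quasi-coherent and $p$-bounded, with fibre $h(\B K';M)$ at the base point. For every $X\to\B S$ we have $\Gamma(\Temp(X),\MM)\simeq h(X\times_{\B S}\B K;M)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{formal}, the fibre of our map over the base point is $\Temp(\B K')$. If $\Spec B\to B\Pi$ factors through the base point, the value of $\MM$ on it is therefore
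\[h(\B K';B\otimes M)\simeq B\otimes h(\B K';M).\]
Quasi-coherence is local and the base point is a cover, which gives the first claim. The second is Lemma~\ref{formal} again.
\end{proof}

\section{Proving the comparison theorems}\label{sec:comparison}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Part (1) is Definition~\ref{def:temp} together with Proposition~\ref{extends}.

For (2), put $\G=\e[\P^\infty]$. An abelian variety is divisible, so Proposition~\ref{completion}(3) gives $\e\to\G^\wedge$ and hence the comparison map. It is a map under $\G$, so it restricts to Davies's equivalence on $\OS$. We must show that it is an equivalence modulo each prime $p$.

Both sides take colimits in $X$ to limits and see only abelian groups, so let $X=\B(\T^r\times F)$ with $F$ finite abelian. The factor $F$ contributes the same finite flat affine scheme to both sides, and we absorb it into the coefficients. Replacing $\e$ by $\e^r$, it remains to see that
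\[\Gamma(B(T\G);M/p)\to\Gamma(\e;M/p)\]
is an equivalence for all $M$.

The fibre of $\e\to\e/n$ is $n\colon\e\to\e$. Hence the fibre of $\e\to B(T\G)$ is the limit $\widetilde\e$ of the tower of multiplication maps on $\e$. Pull back along the \v Cech nerve of the base point, whose terms $(T\G)^j$ are affine and can again be absorbed into $M$. We are reduced to showing that
\[M/p\to\Gamma(\widetilde\e;M/p)=\colim_n\Gamma(\e;M/p)\]
is an equivalence. The cohomology of the underlying abelian scheme is the exterior algebra on the finite projective module $H^1=H^1(\e^\heartsuit,\O)$, and its formation commutes with base change \cite[\S2.5]{bbm}. So the descent spectral sequence for $\Gamma(\e;M/p)$ has finitely many rows $\bigwedge^sH^1\otimes\pi_*(M/p)$. On the $s$th row, $[n]^*$ is multiplication by $n^s$. Since $p^2$ kills $\pi_*(M/p)$, only the row $s=0$ survives in the colimit.
\end{proof}

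\begin{remark}
Properness is essential. For $\G_m$ over $\KU$, the Tate module is diagonalisable, so $\KU_{\mu_{\P^\infty}}^{\B\T}=\KU$. On the other hand, $\pi_0\KU_{\G_m}^{\B\T}=\Z[t^{\pm1}]$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(1) Start with an oriented elliptic curve over a nonzero $K(1)$-local even ring with torsion-free homotopy groups, such as $L_{K(1)}\TMF(3)$ at $p=2$. Over a faithfully flat extension $R_1$, its $p$-divisible group splits as $\G^\circ\oplus\Q_p/\Z_p$ with $\G^\circ$ of multiplicative type \cite[\S2.7]{ec3}. Let
\[R=\colim_k\prod_{(\Z/p^k)^\times}R_1,\]
so that $\pi_0R$ is the ring of locally constant functions $\Z_p^\times\to\pi_0R_1$. Let $\e$ be the resulting curve over $R$, and let $a\colon\Z_p^\times\to\Z_p$ be the inclusion. Define an automorphism $\alpha$ of $\e[\P^\infty]$ to be multiplication by $a$ on $\Q_p/\Z_p$, and the identity on $\G^\circ$ and on the prime-to-$p$ part. The space of preorientations of an \'etale group is contractible, so $\alpha$ preserves the orientation.

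Suppose that $\beta$ is an $R$-linear extension of $\alpha^*$ to $\OS_\Lie$. The reduced cohomology of $\B\T$ is concentrated in odd degrees, and its $\pi_{-1}$ is the invertible $\pi_0R$-module $H^1(\e^\heartsuit,\O)$. So $\beta$ acts on this module by some $u\in\pi_0R$.

Fix $n=p^k$ and write $\widetilde h$ for reduced elliptic cohomology with coefficients in $R/n$. Let $W$ be the cofibre of $\B C_n\to\B\T$. The $n$th power map of $\B\T$ factors through a map $q\colon W\to\B\T$. Consider the exact sequence
\[0=\pi_0\widetilde h(\B\T)\to\pi_0\widetilde h(\B C_n)\xrightarrow{\delta}\pi_{-1}\widetilde h(W)\to\pi_{-1}\widetilde h(\B\T)=H^1(\e^\heartsuit,\O/n).\]
For $\xi\in H^1(\e^\heartsuit,\O/n)$ we have $[n]^*\xi=n\xi=0$, so $q^*\xi=\delta f_\xi$ for a unique $f_\xi$. Concretely, $\xi$ is a $\G_a$-torsor trivialised at the origin, and $f_\xi$ compares the trivialisation of $[n]^*\xi$ with the tautological one over $\e[n]$. Thus, up to sign, $\xi\mapsto f_\xi$ is the usual isomorphism
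\[H^1(\e^\heartsuit,\O/n)=\Ext^1(\e^\heartsuit,\G_a)\cong\Hom(\e^\heartsuit[n],\G_a)=\Hom(\Z/n,\G_a)\]
over $\pi_0R/n$. It was defined by maps of orbispaces, so it commutes with $\beta$. On the right, $\beta=\alpha^*$ acts by $a$. Hence $u\equiv a$ modulo $p^k$ for every $k$.

But $u$ is constant on $1+p^j\Z_p$ for some $j\geq1$. Evaluating at $1$ and at $1+p^j$ gives $p^j\in p^{j+1}\pi_0R_1$. This is impossible, as $\pi_0R_1$ is torsion-free and $p$ is not a unit in it.

(2) Let $R$ be the Lubin--Tate ring of a supersingular curve over $\overline\F_p$, with its oriented elliptic curve $\e$ \cite[\S7]{ec2}. Consider the curves $g^*\e$ for $g$ in the Morava stabiliser group. Each has the Quillen $p$-divisible group of $R$ as its oriented $p$-part. Each has constant prime-to-$p$ torsion, since $\pi_0R$ is strictly Henselian. So their oriented $\P$-divisible groups are equivalent. The modules $R_{g^*\e}^X$ are limits of perfect $R$-modules, hence already $p$-complete. By Theorem~\ref{thmA}, the functors $X\mapsto R^X_{g^*\e}$ are all equivalent.

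Let $\tau$ be the standard character of $\T$. The genuine $\T$-spectrum $R_\e$ represents the global sections of a symmetric monoidal functor from finite $\T$-spectra to quasi-coherent sheaves on $\e$, which sends $S^\tau$ to the ideal $\O(-e)$ of the origin; see \cite{gm} and \cite[Th.~A]{lmn}. Hence
\[\bigoplus_{n\geq0}\pi_0^\T(R_\e\otimes S^{n\tau})\cong\bigoplus_{n\geq0}H^0(\e^\heartsuit,\O(ne))\]
as graded $\pi_0R$-algebras. This ring determines $\e^\heartsuit$, and so its $j$-invariant $j\in\pi_0R$.

It remains to see that the orbit of $j$ is uncountable. The domain $\pi_0R$ is finite over the completed local ring of the $j$-line, so the subgroup fixing $j$ acts on $\pi_0R$ through a finite group. The whole stabiliser group acts with kernel its centre $\Z_p^\times$ (see \cite{hg}), and the quotient by the centre is uncountable.
\end{proof}

\section{A Smith theorem for Tate modules}\label{sec:smith}

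In this section, $\G$ is a $\P$-divisible group over a commutative $\F_p$-algebra $O$, and $C$ is a finite cyclic group acting on a lattice $L$, freely away from the origin. Put
\[\Pi=T\G\otimes L,\qquad\Pi_k=T\G\otimes\tfrac1kL,\qquad Q_k=\O(\Pi_k)/O.\]
The group $\Pi\rtimes C$ acts on $\Pi_k$ by affine transformations, and so it acts on $Q_k$. The $O$-modules $\O(\Pi_k)$ and $Q_k$ are projective, being countable unions of finite projective modules along split injections. For a representation $N$ of $\Pi\rtimes C$, define
\[J(N)=\lim_k\RG(\Pi,N\otimes Q_k).\]
By Proposition~\ref{cohdim}, this is a bounded complex of $\F_p[C]$-modules. Since $\Pi_k/\Pi=\G[k]\otimes L$, it measures the difference between the cohomology of $B\Pi$ and that of $\G\otimes L$. The Tate construction does not see this difference.

\begin{theorem}\label{smith}
For every representation $N$ of $\Pi\rtimes C$ we have $J(N)^{tC}=0$.
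\end{theorem}

The proof uses two lemmas. The first replaces the observation that a topological vector space with no nonzero fixed vectors has a single fixed point.

\begin{lemma}\label{frobenius}
Suppose that $C$ has order $p$. Then $Q_{p^2k}\to Q_k$, as a map of $O[C]$-modules, factors through an induced module.
\end{lemma}

\begin{proof}
We may identify this map with $[p^2]^*$ on the augmentation ideal of $\O(\Pi)$. Let $\sigma$ generate $C$. As $L^C=0$, we have $\sum_a\sigma^a=0$ on $L$ and hence on $\Pi$.

Consider the $O[C]$-modules which are summands of $P_0\oplus(O[C]\otimes P_1)$, where the $P_i$ are free $O$-modules with trivial action. Let $\Br=\widehat H^0(C,-)$ be the Brauer quotient. It sends the displayed module to $P_0$, because $pO=0$. It follows that $\Br$ is symmetric monoidal on this class, and that a map killed by $\Br$ factors through an induced module. For a projective $O$-module $P$, the module $P^{\otimes p}$ with its cyclic action lies in this class, and $\Br(P^{\otimes p})$ is naturally the Frobenius twist $P^{(p)}$.

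Let $C$ act on $\Pi^p$ by the shift $(\tau y)_i=y_{i-1}$, where $i\in\Z/p$. The homomorphisms
\[u\colon\Pi\to\Pi^p,\quad u(y)_i=\sigma^{-i}y,\qquad\qquad v\colon\Pi^p\to\Pi,\quad v(y)=\sum_i\sigma^iy_i\]
are equivariant. They satisfy $vu=p$ and $uv=\sum_a\sigma^a\tau^{-a}$, where $\sigma$ acts diagonally on $\Pi^p$.

As a Hopf algebra, $\Br(\O(\Pi^p))$ is the coordinate ring of $\Pi^{(p)}$. On it, $\tau$ induces the identity and $\sigma$ induces $\sigma^{(p)}$. A monoidal functor respects sums of group homomorphisms, so $uv$ induces $(\sum_a\sigma^a)^{(p)}=0$. Hence $(uv)^*$ factors through an induced module on the augmentation ideal of $\O(\Pi^p)$. The same then holds for $[p^2]^*$, because $p^2=v(uv)u$.
\end{proof}

\begin{lemma}\label{resolution}
There is an $O$-split exact sequence $0\to O\to I^0\to\dots\to I^d\to0$ of representations of $\Pi$ in which each $I^j$ is a retract of $\O(\Pi)\otimes I^j$.
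\end{lemma}

\begin{proof}
Let $d$ bound the cohomological dimension of $\Pi$, and put $Q=\O(\Pi)/O$. Take $I^j=\O(\Pi)\otimes Q^{\otimes j}$ for $j<d$, and $I^d=Q^{\otimes d}$. For $j<d$, multiplication provides the retraction.

Dimension shifting gives $H^1(\Pi,N\otimes I^d)=H^{d+1}(\Pi,N)=0$ for all $N$. So $\Ext^1_\Pi(P,I^d)=0$ whenever the representation $P$ is finite projective over $O$. The cokernel of $I^d\to\O(\Pi)\otimes I^d$ is $Q^{\otimes(d+1)}$. This is the union of the subrepresentations $(\O(\G[n!]\otimes L)/O)^{\otimes(d+1)}$, whose successive quotients are finite projective. The identity of $I^d$ therefore extends step by step to a retraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smith}]
We can replace $C$ by its Sylow $p$-subgroup. In the stable module category, a bounded complex is equivalent to a module. A module over a nontrivial cyclic $p$-group is free if and only if it is free over the subgroup of order $p$. So we may assume that $C$ has order $p$.

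Call $N$ \emph{good} if the tower $\{\pi_i\RG(\Pi,N\otimes Q_k)^{tC}\}_k$ is pro-zero for every $i$. The Tate construction commutes with sequential limits of uniformly bounded complexes, so it suffices to show that every $N$ is good. Good representations are closed under retracts and satisfy two-out-of-three in short exact sequences. Representations induced from $\Pi$ are good, since for them the towers vanish.

Next, $N\otimes\O(\Pi_p)$ is good for every $N$. Indeed, for $p\mid k$, consider the automorphism $(y,z)\mapsto(y,z-y)$ of $\Pi_p\times\Pi_k$. It carries the diagonal action to the action in which $\Pi$ acts trivially on the second factor, compatibly with $C$ and with $k$. By Lemma~\ref{frobenius}, the map
\[N\otimes\O(\Pi_p)\otimes Q_{p^2k}\to N\otimes\O(\Pi_p)\otimes Q_k\]
then factors through a representation induced from $\Pi$. It follows that every equivariant $\O(\Pi_p)$-module $N$ is good, being a retract of $N\otimes\O(\Pi_p)$.

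Let $\Nm$ denote tensor induction from $\Pi$ to $\Pi\rtimes C$. The algebra $\Nm\O(\Pi)$ is the coordinate ring of the scheme of functions $f\colon C\to\Pi$, on which $g\in\Pi\rtimes C$ acts by $(gf)(c)=g\cdot f(\bar g^{-1}c)$. The action on $\Pi$ is affine, so the barycentre
\[f\longmapsto\frac1p\sum_{c\in C}f(c)\in\Pi_p\]
is an equivariant map. Hence $\Nm\O(\Pi)$ is an equivariant $\O(\Pi_p)$-algebra.

Now take $I^\bullet$ from Lemma~\ref{resolution}. Each $\Nm I^j$ is a retract of $\Nm\O(\Pi)\otimes\Nm I^j$, so $N\otimes\Nm I^j$ is good. The tensor induced complex $\Nm I^\bullet$ is a finite $O$-split resolution of $O$. Its terms are finite sums of induced representations and of the $\Nm I^j$; no signs appear, as the sign of a $p$-cycle is $1$ in $O$. Thus $N\otimes\Nm I^\bullet$ is a finite resolution of $N$ by good representations, and $N$ is good.
\end{proof}

\section{A projective bundle formula}\label{sec:bundle}

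We now assume that $\G$ is oriented. The orientation enters through the following results of Lurie \cite[\S\S2.5, 2.7, 3.4, 4.2, 4.3]{ec3}.
\begin{itemize}
\item[(L1)] If $R$ is $p$-complete, then it is complex periodic, and its Quillen formal group is the identity component of the $p$-part of $\G$. In particular, this identity component has dimension one.
\item[(L2)] Suppose that $R$ is $K(m)$-local and that $\G$ has constant height at each prime. After a faithfully flat extension, $\G\simeq\G^\circ\oplus\Lambda$, where $\G^\circ$ is the Quillen $p$-divisible group and $\Lambda$ is a constant group $\bigoplus_\ell(\Q_\ell/\Z_\ell)^{h_\ell}$.
\item[(L3)] Suppose that $R$ is $K(m)$-local and $\G=\G^\circ\oplus\Lambda$. For $Y$ in $\OS$, the ring $R_\G^Y$ is naturally the $R$-cohomology of the space $\colim Y(\B\Lambda_0^\vee)$, where $\Lambda_0$ runs over the finite subgroups of $\Lambda$. For $Y=X\mmod F$ with $F$ finite abelian, this space is $\coprod_{\alpha\colon\Lambda^\vee\to F}(X^\alpha)_{hF}$.
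\end{itemize}

\begin{mydef}
A \emph{coordinate} on $\G$ is an element $x\in\pi_0\lim_kR_\G^{\B C_k}$ which generates each ring $\pi_0R_\G^{\B C_k}=\pi_0\O(\G[k])$ as a $\pi_0R$-algebra.
\end{mydef}

\begin{lemma}\label{coordinate}
If $R$ is $p$-complete, then $\G$ has a coordinate over some faithfully flat $R$-algebra.
\end{lemma}

\begin{proof}
The rings $O_n=\pi_0\O(\G[n!])$ are finite projective over $\pi_0R$, and the transition maps are surjective. Choose finitely many module generators of $O_1$ and of each kernel of $O_n\to O_{n-1}$, and lift them to elements $b_1,b_2,\dots$ of $\lim O_n$. Over the flat polynomial algebra $R[t_1,t_2,\dots]$, put $x=\sum t_jb_j$. This sum is finite in each $O_n[t]$.

Let $r$ be the locally constant rank of $O_n$. The locus where $x$ generates $O_n$ is the nonvanishing locus of $1\wedge x\wedge\dots\wedge x^{r-1}$, so it is an affine open subscheme. By (L1), each geometric fibre of $\G[n!]$ has tangent spaces of dimension at most one, and hence embeds in the affine line. Our open subscheme therefore contains the generic point of every fibre of $\Spec\pi_0R[t]\to\Spec\pi_0R$. Intersecting over all $n$ gives a faithfully flat $R$-algebra. Over it, $x$ lifts to a coordinate by the Milnor sequence.
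\end{proof}

Let $\B\T^{\fin}\subseteq\B\T$ consist of the components given by characters with finite image; it lies in $\OS$. On any $\B H$, the map $\colim\B C_k\to\B\T^\fin$ is a disjoint union of copies of $B(\Q/\Z)\to B\T$, which is a mod $p$ homology equivalence. So this map induces an equivalence on $p$-completed tempered cohomology. A coordinate therefore acts naturally on $h(Y;M)$ for all $Y$ over $\B\T^\fin$.

\begin{prop}\label{bundle}
Suppose that $R$ is $p$-local and complex periodic, and that $\G$ is oriented and has a coordinate $x$. Let $V$ be an $n$-dimensional complex representation of $K$, and let $X$ be a $K$-space whose isotropy groups act on $V$ through finite quotients. The tautological line defines a map $(X\times\mathbb P(V))\mmod K\to\B\T^\fin$, and
\[\theta=(1,x,\dots,x^{n-1})\colon h(X\mmod K;M)^{\oplus n}\to h((X\times\mathbb P(V))\mmod K;M)\]
is an equivalence for all $M$.
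\end{prop}

\begin{proof}
The map $\theta$ is natural in $X$. Both sides take colimits to limits and see only abelian subgroups, so we may assume that $K=A$ is abelian and $X$ is a point. Write $A=A^0\times F$. The torus $A^0$ acts trivially on $V$, so \eqref{kunneth} lets us absorb it into $M$. We may thus assume that $K=F$ is finite abelian.

As $\mathbb P(V)$ is a finite $F$-complex, the cofibre of $\theta$ is $P\otimes_RM$ for a perfect $p$-power torsion $R$-module $P$, whose formation commutes with base change. To show that $P=0$, we may localise at a prime of $\pi_0R$, so that all heights of $\G$ are constant. By (L1), the Quillen formal group has bounded height at the points of characteristic $p$. So $P$ vanishes if its $K(m)$-localisations vanish for all $m\geq1$, and each of these conditions can be tested after a faithfully flat extension. By (L2), we may assume that $R$ is $K(m)$-local, that $\G=\G^\circ\oplus\Lambda$, and that $R$ has a complex orientation $t$ in degree zero.

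We now apply (L3). The space attached to $\B\T^\fin$ is $\coprod_{\lambda\in\Lambda}B\T$, so $x$ is a family of power series $(x_\lambda(t))_{\lambda\in\Lambda}$. The spaces attached to $\B F$ and to $\mathbb P(V)\mmod F$ are
\[\coprod_\alpha BF\qquad\text{and}\qquad\coprod_\alpha\coprod_\lambda\mathbb P(V_{\alpha,\lambda})_{hF}.\]
Here $V_{\alpha,\lambda}\subseteq V$ is the subspace on which $\Lambda^\vee$ acts, through $\alpha$, by the character $\lambda$. By the classical projective bundle formula, the $\alpha$-factor of $R_\G^{\mathbb P(V)\mmod F}$ is free of rank $n$ over $R^{BF}$. By Nakayama's lemma, it suffices to check that $1,x,\dots,x^{n-1}$ is a basis at each maximal ideal of $R^0(BF)$.

Let $\kappa$ be the residue field of such an ideal. The ideal lies over a maximal ideal of $\pi_0R$, where the formal group has height $m$, and so it contains the Euler classes of all characters of $F$. The fibre in question is therefore
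\[\prod_\lambda\kappa[t]/t^{\dim V_{\alpha,\lambda}}.\]
For sufficiently divisible $k$, this is a quotient of
\[\pi_0\O(\G[k])\otimes\kappa=\prod_{\lambda\in\Lambda[k]}\kappa[[t]]/[k](t),\]
compatibly with $x$. So it is an $n$-dimensional $\kappa$-algebra generated by $x$, and $1,x,\dots,x^{n-1}$ is a basis.
\end{proof}

\section{Dualisability for compact Lie groups}\label{sec:dual}

For a $K$-space $Y$, write $\widetilde Y$ for the cofibre of $Y_+\to S^0$. For a pointed $K$-space $Z$, write $h_K(Z;M)$ for the reduced $h$-cohomology of $Z\mmod K$. We omit $M$ when it is clear. The inductive step in the proof of Theorem~\ref{thmC} takes the following form.

\begin{lemma}\label{criterion}
Let $R$ and $\G$ be as in Proposition~\ref{bundle}, and suppose that $\HH(\B K')$ is perfect for all proper subgroups $K'$ of $K$. Suppose given a nonabelian quotient $N$ of $K$, an $N$-space $E$ with finite isotropy groups, and a finite $K$-complex $Y$ without fixed points, such that
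\begin{equation}\label{null}
h_K(\widetilde Y\wedge\widetilde E;M)\to h_K(\widetilde E;M)
\end{equation}
is zero on homotopy groups for all $M$. Then $\HH(\B K)$ is perfect.
\end{lemma}

\begin{proof}
Choose an irreducible complex representation $V$ of $N$ of dimension at least $2$, and put $P=\mathbb P(V)$. The join $Y'=Y*P$ is a finite $K$-complex without fixed points, so $\HH(Y'\mmod K)$ is perfect. Note that $\widetilde{Y'}\simeq\widetilde Y\wedge\widetilde P$.

We claim that $h_K(\widetilde Y\wedge\widetilde P)\to h_K(S^0)$ is zero on homotopy groups. Take a class in the source, and let $y$ be its image in $h_K(\widetilde Y)$. By Proposition~\ref{bundle}, applied to $E$ and to $E\times Y$, the map
\[h_K(E_+\wedge\widetilde Y)\to h_K(E_+\wedge\widetilde Y\wedge P_+)\]
is split injective. So $y$ vanishes on $E_+\wedge\widetilde Y$, and it lifts to $h_K(\widetilde Y\wedge\widetilde E)$. Its image in $h_K(S^0)$ then factors through \eqref{null}, which proves the claim.

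Apply the claim with $M$ the cofibre of $\HH(Y'\mmod K)\to\HH(\B K)$. It says that $\HH(\B K)\to M$ is null. Hence $\HH(\B K)$ is a retract of $\HH(Y'\mmod K)$.
\end{proof}

\begin{theorem}\label{perfect}
If $\G$ is an oriented $\P$-divisible group over an $\E_\infty$-ring $R$, then $\HH(\B K)$ is perfect for every compact Lie group $K$.
\end{theorem}

\begin{proof}
We must show that $h(\B K;-)$ preserves sums. This functor depends only on $M/p$, so we may assume that $R$ is $p$-complete. The module $\HH(\B K)$ commutes with base change, and perfectness satisfies faithfully flat descent. By Lemma~\ref{coordinate}, we may therefore assume instead that $R$ and $\G$ are as in Proposition~\ref{bundle}.

Closed subgroups satisfy the descending chain condition, so we may assume the result for all proper subgroups of $K$. By Proposition~\ref{homology}, we may assume that $K$ is not abelian. There are four cases.

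\medskip
\emph{Case 1: $\pi_0K$ is not abelian.} Apply Lemma~\ref{criterion} with $N=\pi_0K$, with $E$ a point, and with $Y$ empty.

\medskip
\emph{Case 2: $K^0$ is not abelian.} Let $N$ be the quotient of $K$ by the centre of $K^0$. Its Lie algebra $\mathfrak n$ is semisimple, of rank $s\geq1$. Let $U$ be the orthogonal complement of the invariants in the real representation $\mathrm{End}(\mathfrak n)$.

Let $S\subseteq N$ be a nontrivial torus with normaliser $N_S$. The orthogonal projection onto the Lie algebra of $S$ is fixed by $N_S$. It is not fixed by $N$, since $\mathfrak n$ has no nonzero abelian ideal. So $U^{N_S}\neq0$, and $S^0\to S^U$ is $N_S$-equivariantly null.

Let $E_j$ be the classifying $N$-space for the family of subgroups whose identity component is a torus of dimension at most $j$. Put $E=E_0$. The family for $E_s$ contains all abelian subgroups, so $h_K$ does not distinguish $\widetilde E$ from $E_s/E_0$. For $j\geq1$ we have
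\[E_j/E_{j-1}\simeq\bigvee_{S}N_+\wedge_{N_S}Z_S,\]
where $S$ runs over the conjugacy classes of $j$-dimensional tori. Here $Z_S$ is the cofibre of the map between the classifying $N_S$-spaces for the families $\{H^0\subsetneq S\}$ and $\{H^0\subseteq S\}$.

To check this equivalence, take $H$-fixed points. The summand for $S$ contributes only if $H^0$ is conjugate to $S$, say equal to it. Then only the identity coset in $(N/N_S)^H$ contributes, and it gives $S^0$. This coset is isolated, because the components of $(N/N_S)^H$ are orbits of the identity component of the centraliser of $H$, which lies in $N_S$.

Smashing $S^0\to S^U$ with $E_j/E_{j-1}$ therefore gives a null map. The filtration of $E_s/E_0$ has length $s$, so $h_K(S^{sU}\wedge\widetilde E)\to h_K(\widetilde E)$ is zero on homotopy groups. Apply Lemma~\ref{criterion} with $Y$ the unit sphere of $sU$.

\medskip
In the remaining cases $K^0$ is a torus and $\pi_0K$ is abelian. As $K$ is not abelian, $K^0\neq1$. The integer $w=|\pi_0K|$ kills $H^2(\pi_0K;K^0)$, so
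\begin{equation}\label{split}
K/K^0[w]\cong(K^0/K^0[w])\rtimes\pi_0K.
\end{equation}

\emph{Case 3: $K^0$ is central.} By \eqref{split}, there is a surjection from $K$ onto a torus with finite kernel $K'$, and $K'$ is a proper subgroup. By Lemma~\ref{push}, we have $h(\B K;M)=\Gamma(B\Pi,\MM)$, where $\MM$ is $p$-bounded with fibre $h(\B K';M)$. The functor $M\mapsto\MM$ preserves sums by induction. The functor $\Gamma(B\Pi,-)$ preserves sums of $p$-bounded sheaves by \eqref{dss}.

\medskip
\emph{Case 4: $K^0$ is not central.} The rational cocharacters of $K^0$ have a nontrivial irreducible quotient as a representation of $\pi_0K$. This abelian group acts on that quotient through a cyclic group $C\neq1$, which acts freely away from the origin. By \eqref{split}, we obtain a surjection
\[K\to N=S\rtimes C,\]
where $S$ is a nontrivial torus whose cocharacter lattice $L$ is as in \S\ref{sec:smith}. The group $N$ is nonabelian. Let $K_1\subseteq K$ be the preimage of $S$. Let $E$ be the homotopy colimit of the $N$-spaces
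\[S/S[k]=N/(S[k]\rtimes C),\]
which has finite isotropy groups. We will verify \eqref{null} with $Y$ a skeleton of $EC$.

First let $H\subseteq N$ be an abelian subgroup not contained in $S$. The group $H\cap S$ is fixed by a nontrivial element of $C$, so it is finite, and it lies in $S[k]$ for sufficiently divisible $k$. Then $H$ acts on $S/S[k]$ through a cyclic group. A generator is an affine map whose linear part $\zeta$ is such that $1-\zeta$ is an isogeny. So $(S/S[k])^H$ is nonempty, and it is a torsor under the finite group $(S/S[k])^\zeta$, which is killed by $|C|$. Its map to $(S/S[k|C|])^H$ is therefore constant, and $E^H$ is contractible.

Thus $\widetilde E\wedge EC_+\to\widetilde E$ is an equivalence on the fixed points of all abelian subgroups. This gives
\[h_K(\widetilde E)\simeq h_{K_1}(\widetilde E)^{hC},\qquad h_K(\widetilde Y\wedge\widetilde E)\simeq\map_C\bigl(EC/Y,\,h_{K_1}(\widetilde E)\bigr)\]
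for any skeleton $Y$ of $EC$.

The kernel of $K_1\to S$ is a proper subgroup of $K$, so Lemma~\ref{push} provides a $p$-bounded sheaf $\MM$ on $\Temp(\B S)=B\Pi$. The map $\B K_1\to\B S$ is $C$-equivariant, and $C$ acts on $\B S$ through automorphisms of $S$. Hence $\MM$ descends to $B(\Pi\rtimes C)$.

Define $\Pi_k$ and the flat sheaves $Q_k$ over $\tau_{\geq0}R$ by the formulas of \S\ref{sec:smith}. The exact sequence $S[k]\to S\to S/S[k]$ exhibits $\Temp(\B S[k])$ as the fibre $\Pi_k/\Pi$ of $B\Pi\to B\Pi_k$, naturally in $k$ and equivariantly for $C$. By Lemma~\ref{push},
\[h((S/S[k])\mmod K_1;M)\simeq\Gamma(\Pi_k/\Pi,\MM)\simeq\Gamma(B\Pi,\MM\otimes\O(\Pi_k)).\]
Passing to the limit over $k$ yields a $C$-equivariant equivalence
\[\Sigma h_{K_1}(\widetilde E;M)\simeq J(\MM):=\lim_k\Gamma(B\Pi,\MM\otimes Q_k).\]

We now bound $J$ on all $p$-bounded sheaves on $B(\Pi\rtimes C)$. Let $d$ be as in \eqref{dss}. The functor $J$ is exact, preserves $t$-truncated objects for every $t$, and lowers connectivity by at most $d+1$. Suppose that $\MM$ lies in the heart. Theorem~\ref{smith}, applied to $p\MM$ and to $\MM/p\MM$, gives $J(\MM)^{tC}=0$. So $J(\MM)^{hC}\simeq J(\MM)_{hC}$ is $(-d-1)$-connective. Passing to the limit of the Postnikov tower, we find that $J(-)^{hC}$ lowers connectivity by at most $d+1$.

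Let $Y$ be the $(d+2)$-skeleton of a model of $EC$ of finite type. We claim that
\[\pi_0\map_C(EC/Y,J(\MM))\to\pi_0J(\MM)^{hC}\]
is zero. The cells of $EC/Y$ are free and have dimension greater than $d+2$, so
\[\pi_0\map_C(EC/Y,J(\tau_{\leq d+2}\MM))=0.\]
Every class in the source thus comes from $\tau_{>d+2}\MM$. Its image then comes from $\pi_0J(\tau_{>d+2}\MM)^{hC}$, which vanishes by the connectivity bound. Applying the claim to all suspensions of $M$ proves \eqref{null}, and Lemma~\ref{criterion} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Theorem~\ref{perfect} and induction on cells, $\HH(X\mmod K)$ is perfect. So is its dual $R_\G^{X\mmod K}/p$. Base change modulo $p$ is the equivalence $R'\otimes_Rh(X\mmod K;R)\simeq h(X\mmod K;R')$. The K\"unneth formula modulo $p$ follows from \eqref{kunneth}, since $\Gamma(\Temp(Y);-)$ commutes with tensoring by the perfect module $h(X\mmod K;R)$.
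\end{proof}

\begin{example}\label{ex:LT}
Let $R$ be a Lubin--Tate ring of height $n$ and $\G$ its Quillen $p$-divisible group. By Theorem~\ref{thmC} and Nakayama's lemma, the $p$-completion of $R_\G^{\B K}$ has finitely generated homotopy groups over $\pi_0R$, for every compact Lie group $K$.

For $K=\T^r$, the dual of $\G^r$ has dimension $r(n-1)$. By Proposition~\ref{cohdim}, the $E_2$-page of the $p$-complete descent spectral sequence is an exterior algebra over $\pi_*R$ on $r(n-1)$ generators in $H^1$. This page is torsion-free, and the squaring map of $\T^r$ acts on $H^s$ by $2^s$, so there are no differentials. Hence the homotopy ring of the $p$-completion of $R_\G^{\B\T^r}$ is an exterior algebra over $\pi_*R$ on $r(n-1)$ classes of degree $-1$. For $n=2$ this agrees with the computation for tori in \cite{gm}, as Theorem~\ref{thmA} requires.
\end{example}

\begin{remark}
Our constructions are natural in $R$ and satisfy \'etale descent, so Theorem~\ref{thmA} holds over any nonconnective spectral Deligne--Mumford stack. Over such a stack, Theorem~\ref{thmC} says that $R\mapsto R_\G^{X\mmod K}/p$ is a perfect quasi-coherent sheaf. On the moduli stack of oriented elliptic curves, taking global sections identifies quasi-coherent sheaves with $\TMF$-modules \cite[Th.~7.2]{mm}. Hence $\TMF^{\B K}/p$ is a perfect $\TMF$-module for all $K$ and $p$, and it is computed from the universal oriented $\P$-divisible group alone.
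\end{remark}

\end{document}
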